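# The Complexity of Continuous Pushdown VASS in Every Fixed Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** A continuous pushdown VASS is a pushdown automaton with nonnegative rational counters, in which every update is scaled by a freely chosen factor from $(0,1]$. Balasubramanian, Majumdar, Thinniyam and Zetzsche proved that its reachability problem is NEXPTIME-complete. Their lower bound uses 13 counters, or 85 if numbers are written in unary.

We determine where this hardness begins. Reachability and coverability are NEXPTIME-complete with three counters and PSPACE-complete with two. Since one counter is known to be tractable, this classifies all fixed dimensions. With unary numbers, we prove NEXPTIME-hardness of reachability with four counters and of coverability with five.

## 1 Introduction

A pushdown vector addition system with states (PVASS) has a stack and several counters without zero tests. It models recursive programs that manage unbounded resources. Decidability of its reachability problem was announced only recently [9], and the problem is at least Ackermann-hard. The *continuous* semantics, in which transitions fire fractionally, is a much cheaper over-approximation. We call the resulting model $\mathbb Q_+$-PVASS.

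Balasubramanian, Majumdar, Thinniyam and Zetzsche [3] showed that reachability and coverability in $\mathbb Q_+$-PVASS are NEXPTIME-complete. Hardness holds in dimension 13, and in dimension 85 under unary encoding. They asked about low dimensions. Pérez and Rao [12] gave polynomial-time algorithms for dimension one. For dimensions 2 to 12, the best lower bound we know of is NP-hardness, which needs no stack [1, 4].

**Contribution.** We close these gaps. Numbers are in binary unless stated otherwise.

**Theorem 1.1.** *Reachability and coverability in $d$-dimensional $\mathbb Q_+$-PVASS are*

- *PSPACE-complete for $d=2$, and*
- *NEXPTIME-complete for every $d\ge3$.*

*Both lower bounds hold for bounded stack height.*

Thus three is the least NEXPTIME-hard dimension, unless PSPACE = NEXPTIME. Unary encoding costs at most two more counters.

**Theorem 1.2.** *With all numbers in unary and bounded stack height, reachability in $\mathbb Q_+$-PVASS is NEXPTIME-complete for every $d\ge4$, and coverability is NEXPTIME-complete for every $d\ge5$.*

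We do not prove that the dimensions in Theorem 1.2 are optimal.

Our algorithm also applies to continuous VASS, that is, to systems without a stack. For integer updates, Ajdarów, Balasubramanian and Orlikowski [1] settled every fixed dimension except for unary encoding in dimension two. The next theorem shows that this case is not NP-hard, unless NP has quasi-polynomial algorithms.

**Theorem 1.3.** *Reachability and coverability in two-dimensional continuous VASS with unary integer updates are decidable in space $O(\log^3n)$.*

**Ingredient I: Returning to a line.** In the plane, an extremal run is simple between two consecutive visits to one of six fixed lines. Runs that start and end on the same line can be translated and shrunk, so monotone functions describe them. Doubling the length of runs increases the number of affine pieces of these functions only by a polynomial factor. This gives the upper bounds.

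**Ingredient II: One bounded register.** A single register in $(0,1)$, with a fixed set of affine operations, can check an exponentially large tiling. It evaluates a polynomial at a number $2^a/3^b$ very close to $1$.

**Ingredient III: Zero tests without another counter.** We store the register as the ratio of two counters and update it by emptying three counters in turn. Each such round multiplies the sum of the counters by at most $\gamma$, with equality exactly when all three were really emptied.

**Ingredient IV: Cancelling the growth.** After exponentially many rounds, the accumulated power of $\gamma$ has exponentially many bits and cannot appear in the target. We cancel it with a gadget whose largest possible output is an integer multiple of its reciprocal.

**Related work.** Our treatment of pumps specialises the characterisation of cyclic continuous runs in [3, 4, 8]. Repeated doubling with piecewise affine functions follows the parallel algorithm of Lueker, Megiddo and Ramachandran for two variables per inequality [10]. The PSPACE lower bound is essentially that of Englert et al. for discrete one-dimensional PVASS [6], combined with the controlling counter of [3]. Checking many zero tests through one final value is also a standard device for discrete VASS [5]. Decidability for continuous counters under more general control is proved in [2].

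## 2 Preliminaries

**Machine models.** A $d$-dimensional $\mathbb Q_+$-PVASS is a pushdown automaton whose transitions carry vectors from $\mathbb Z^d$, called *letters*. A *run* on a word $w=a_1\cdots a_\ell$ is a sequence $\mathbf c_0,\dots,\mathbf c_\ell$ of nonnegative vectors with $\mathbf c_i=\mathbf c_{i-1}+\alpha_ia_i$ for *fractions* $\alpha_i\in(0,1]$. We write $\mathbf c_0\xrightarrow{w}\mathbf c_\ell$. For rational endpoints, the runs on $w$ are the solutions of a rational system of linear inequalities. Hence we may allow real fractions.

**Decision problems.** By the usual translations between pushdown automata and grammars, reachability has the following form [3, Section 3].

> Given a context-free grammar $\mathcal G$ over $\mathbb Z^d$ and $\mathbf s,\mathbf t\in\mathbb Q_+^d$, is there $w\in L(\mathcal G)$ with $\mathbf s\xrightarrow{w}\mathbf t$?

Coverability asks instead to reach some $\mathbf t'\ge\mathbf t$. It reduces to reachability by adding final loops that decrement the counters. This preserves the dimension, the encoding and the stack height. Both problems are in NEXPTIME [3], and lower bounds pass to higher dimensions by adding idle counters.

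Our lower bounds use acyclic grammars, which give automata of polynomially bounded stack height. An acyclic grammar can form the $m$-th power of a language with $O(\log m)$ further nonterminals.

**Remark (dimension one).** The algorithms of [12] start from counter value $0$. Other start values are no harder. Reversing time if necessary, let $s\le t$, and let $P(w)$ be the sum of the positive letters of $w$. Then $s\xrightarrow{w}t$ holds exactly when:

- the first nonzero letter, if any, is positive when $s=0$, and the last one is negative when $t=0$;
- $t-s<P(w)$ if $w$ has a negative letter, and otherwise $0<t-s\le P(w)$ or $t-s=P(w)=0$.

For sufficiency, fire the negative letters with tiny fractions. The conditions on signs are regular, and the supremum of $P$ over a context-free language is computable in polynomial time.

## 3 Upper Bound in Dimension Two

We first replace the grammar by a finite automaton in which short paths suffice. We then solve the problem for such automata in polylogarithmic space.

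### 3.1 Removing pumps

A *move* is a tuple $\tau=(\Gamma,I,J,B)$, where $\Gamma\subseteq\mathbb Z^2$ has at most four elements, $I,J\subseteq\{1,2\}$, and $B\in\{1,\infty\}$. For nonnegative $\mathbf u,\mathbf v$, we write $\mathbf u\xrightarrow{\tau}\mathbf v$ if
$$\mathbf v-\mathbf u=\sum_{a\in\Gamma}\beta_aa\ \text{ for real coefficients }0<\beta_a\le B,$$
and moreover $\mathbf u(i)>0$ for $i\in I$ and $\mathbf v(j)>0$ for $j\in J$. A letter $a$ is the move $(\{a\},\emptyset,\emptyset,1)$.

A word $w$ has *type* $(\Gamma,I,J,\infty)$ if:

- all vectors of $\Gamma$ occur in $w$, and all letters of $w$ lie in the convex cone generated by $\Gamma$;
- $I$ is the set of counters whose first nonzero update in $w$ is negative;
- $J$ is the set of counters whose last nonzero update in $w$ is positive.

Every finite subset of the plane has a subset of size at most four that generates the same cone. So every word has a type. Over a given alphabet there are polynomially many types, and the words of each type are recognised by an automaton with $O(1)$ states.

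**Lemma 3.1.** *Let $w$ have type $\tau$. If $\mathbf u\xrightarrow{w}\mathbf v$, then $\mathbf u\xrightarrow{\tau}\mathbf v$. If $\mathbf u\xrightarrow{\tau}\mathbf v$, then $\mathbf u\xrightarrow{w^k}\mathbf v$ for all sufficiently large $k$.*

*Proof.* Let $w=a_1\cdots a_r$. The strictly positive combinations of a finite set form the relative interior of its cone. So the condition on $\mathbf v-\mathbf u$ in $\tau$ says that $\mathbf v-\mathbf u=\sum_i\beta_ia_i$ with all $\beta_i>0$. The conditions on $I$ and $J$ are clearly necessary for a run on $w$. This gives the first claim.

For the second, fire $w$ from $\mathbf u$ with fractions $\delta,\delta^2,\dots,\delta^r$. For small $\delta>0$ this is a run, and its endpoint $\mathbf u'$ is positive on every counter that $w$ changes. Symmetrically, the fractions $\delta^r,\dots,\delta$ give a run to $\mathbf v$ from some $\mathbf v'$ that is positive on those counters. For small $\delta$ we have $\mathbf v'-\mathbf u'=\sum_i\beta_i'a_i$ with all $\beta_i'>0$.

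Now fire $w$ repeatedly, $k$ times, with fractions $\beta_i'/k$. This leads from $\mathbf u'$ to $\mathbf v'$ and stays within $O(1/k)$ of the segment between them. For large $k$ it is a run. ∎

The core of this section is the following statement.

**Proposition 3.2.** *Let $n\ge2$. Consider a finite automaton with one initial state, one final state, and at most $n$ states and transitions, labelled by moves whose vectors have entries in $[-n,n]$. Let $\mathbf s,\mathbf t\in\mathbb Q_+^2$ have at most $n$ bits. Suppose that if some accepting path carries a run from $\mathbf s$ to $\mathbf t$, then one of length at most $n$ does. Then the existence of such a run is decidable in space $O(\log^3n)$.*

We first derive the upper bounds from it.

*Proof of the PSPACE upper bound.* Let $\mathcal G$ be in Chomsky normal form, with nonterminals $V$ and start symbol $S$. We may assume that it does not generate the empty word, by appending the zero letter. Call a pair of types $(\tau,\tau')$ *realised at $A$* if $A\Rightarrow^*wAw'$ for some possibly empty words $w,w'$ of types $\tau,\tau'$. This is a context-free emptiness test.

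Form an acyclic grammar over moves, with nonterminals $A_h$ for $1\le h\le|V|$ and start symbol $S_{|V|}$. For each pair realised at $A$, it has the productions
$$A_h\to\tau\,B_{h-1}C_{h-1}\,\tau'\quad(\text{for }A\to BC,\ h\ge2),\qquad A_h\to\tau\,a\,\tau'\quad(\text{for }A\to a).$$

The two grammars connect the same pairs of vectors. In one direction, Lemma 3.1 lets us replace each pair $\tau,\tau'$ by $w^k,w'^k$ with a common large $k$. In the other, take a derivation tree with root $A$ that uses at most $h$ distinct nonterminals. Choose a node labelled $A$ with no $A$ below it, and replace the context of this node by its pair of types. The subtrees below the node use at most $h-1$ nonterminals, so induction applies.

Leftmost derivations of the new grammar form a finite automaton. Its states are the strings of at most $3|V|+1$ grammar symbols. A transition either expands a leading nonterminal, with the zero letter as label, or reads a leading move. The size of the automaton, the lengths of its accepting paths and the entries of its vectors are at most exponential. It can be written out in polynomial space. Apply Proposition 3.2 with exponential $n$, recomputing input bits on demand. ∎

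*Proof of Theorem 1.3.* At each state $p$, add a loop labelled $\tau$ whenever some cycle through $p$ has type $\tau$. This test is in NL. By Lemma 3.1, reachability is unchanged. Any path can now be shortened to length at most twice the number of states, by repeatedly jumping to the last visit of the current state. Apply Proposition 3.2 with polynomial $n$. ∎

It remains to prove Proposition 3.2.

### 3.2 Extremal runs

Suppose that an accepting path of length $\ell\le n$ carries a run from $\mathbf s$ to $\mathbf t$. These runs are the solutions of a linear system of size $n^{O(1)}$ in the coefficients $\beta$. We use twice that linear programs have optimal solutions and vertices of polynomial size [13, Chapter 10].

First, maximise a common slack, capped at $1$, in the strict inequalities. This shows that the system stays solvable when every "$>0$" is replaced by "$\ge\varepsilon$", for some $\varepsilon=2^{-n^{O(1)}}$. We take $\varepsilon<1/(100n^2)$.

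Second, the resulting polyhedron lies in the nonnegative orthant, so it has a vertex. Fix one, and call its run $\mathbf c_0,\dots,\mathbf c_\ell$ the *extremal run*. For some $H=2^{n^{O(1)}}$ with $H\ge2^n$, all its counter values are at most $H$, and distinct values differ by at least $\eta=1/H$. The numbers $\varepsilon$ and $H$ can be chosen to depend only on $n$.

A *wall* is the intersection of $[0,H]^2$ with one of the lines
$$x=0,\quad x=\varepsilon,\quad y=0,\quad y=\varepsilon,\quad y=\mathbf s(2),\quad y=\mathbf t(2).$$
We identify each wall with $[0,H]$ through its varying coordinate. A *port* is a pair of a state and a wall. A relation $R\subseteq[0,H]^2$ is *sound* for ports $\pi,\pi'$ if, for each $(z,z')\in R$, some run of the automaton leads from the point $z$ of $\pi$ to the point $z'$ of $\pi'$. Soundness refers to the original semantics and puts no bound on the run.

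A position $i$ of the extremal run is a *contact* if $\mathbf c_i$ lies on a wall. We choose one such wall for each contact, obtaining a port $\pi_i$ and a value $z_i\in[0,H]$. For positions $0$ and $\ell$ we choose $y=\mathbf s(2)$ and $y=\mathbf t(2)$.

**Lemma 3.3.** *In space $O(\log^2n)$ one can compute, for all ports $\pi,\pi'$, a list $\mathcal E(\pi,\pi')$ of $n^{O(1)}$ sound compact convex polygons, possibly degenerate, each with $O(1)$ edges. For consecutive contacts $i<j$, some polygon in $\mathcal E(\pi_i,\pi_j)$ contains $(z_i,z_j)$.*

*Proof.* Between consecutive contacts, at most two coefficients lie strictly between their bounds $\varepsilon$ and $B$. Indeed, suppose three do. Their vectors are linearly dependent, so we can perturb these coefficients in two opposite directions without changing $\mathbf c_0,\dots,\mathbf c_i$ or $\mathbf c_j,\dots,\mathbf c_\ell$. The remaining configurations have no coordinate equal to $0$ or $\varepsilon$, so all constraints on them are slack. This contradicts the choice of a vertex.

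A *scheme* is a path of length at most $n$ in which every coefficient is set to $\varepsilon$ or $1$, except for at most two variables $\beta_1,\beta_2$. Let $a_1,a_2$ be their vectors, in order of occurrence. From a start vector $\mathbf u$, each configuration of the scheme is one of
$$\mathbf u,\qquad\mathbf u+\beta_1a_1,\qquad\mathbf u+\beta_1a_1+\beta_2a_2,$$
plus an offset $\mathbf g+\varepsilon\mathbf h$. Here $\mathbf g,\mathbf h$ are integer vectors with entries of absolute value at most $4n^2$.

Each constraint "$\ge0$" or "$\ge\varepsilon$" on a configuration is therefore a lower bound $g+\varepsilon h$ on one of the six coordinates displayed above. Only the largest bound on each coordinate matters. As $\varepsilon$ is small, bounds are compared lexicographically in $(g,h)$.

The *summary* of a scheme consists of its end states, the vectors and upper bounds of its variables, its final offset and the six bounds. It has $O(\log n)$ bits. Whether a given summary occurs is decidable in NL, by guessing the scheme step by step.

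An occurring summary and two walls give $O(1)$ non-strict linear constraints on $z,z'\in[0,H]$ and $\beta_1,\beta_2\ge\varepsilon$. Eliminating $\beta_1,\beta_2$ yields a sound polygon. By the first paragraph, these polygons cover all pairs of consecutive contacts. ∎

### 3.3 Returning to a wall

For a compact relation $T\subseteq[0,H]^2$, put
$$g_T(a)=\max\{z'-z:(z,z')\in T,\ z\le a\},$$
with $\max\emptyset=-\infty$. Define three compact subsets of $[0,H]^2$:
$$
\begin{aligned}
T^\uparrow&=\{(a,b):\eta\le b-a\le g_T(a)\},\\
T^\downarrow&=((T^{-1})^\uparrow)^{-1},\\
T^=&=\{(a,a):(z,z)\in T\text{ for some }z\le a\}.
\end{aligned}
$$
Every $(z,z')\in T$ with $z=z'$ or $|z-z'|\ge\eta$ belongs to one of them.

**Lemma 3.4.** *If $T$ is sound for two ports with the same wall, then so are $T^\uparrow$, $T^\downarrow$ and $T^=$.*

*Proof.* A run from $\mathbf u$ to $\mathbf v$ remains a run when translated by a nonnegative vector. For $0<\theta\le1$, it also remains a run when each configuration $\mathbf c$ is replaced by $(1-\theta)\mathbf u+\theta\mathbf c$. Indeed, coefficients are multiplied by $\theta$, and positive coordinates stay positive. The same holds for shrinking towards $\mathbf v$.

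For $T^=$, translate along the wall. For $T^\uparrow$, translate and then shrink towards the start. For $T^\downarrow$, translate and then shrink towards the end. ∎

We now define relations $T_k(\pi,\pi')$. Let $T_0(\pi,\pi')$ be the identity if $\pi=\pi'$, and empty otherwise. A *$k$-link* from $\pi$ to $\pi'$ is

- a polygon from $\mathcal E(\pi,\pi')$, or
- if the two walls agree, one of $T^\uparrow,T^\downarrow,T^=$ for $T=T_k(\pi,\pi')$.

Let $T_{k+1}(\pi,\pi')$ be the union of all compositions of at most 23 $k$-links that lead from $\pi$ to $\pi'$ through matching ports. By induction, all these relations are compact and sound.

**Lemma 3.5.** *If $i\le j$ are contacts and $j-i<2^k$, then $(z_i,z_j)\in T_k(\pi_i,\pi_j)$.*

*Proof.* The case $k=0$ is trivial. Assume the claim for $k$.

First let $j-i<2^k$. Jump from $i$ to the last contact in $[i,j]$ with the same wall. By the induction hypothesis and the choice of $\eta$, a $k$-link covers this jump. If $j$ has not been reached, go to the next contact using a polygon, and repeat. Each of the at most six walls is used for at most one jump. So 11 links suffice.

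Now let $j-i<2^{k+1}$. Let $i'$ be the last contact in $[i,j]$ with $i'<i+2^k$. If $i'=j$, we are done. Otherwise the next contact $j'$ satisfies $j-j'<2^k$, and $11+1+11$ links suffice. ∎

Consequently, the answer to the instance is positive exactly when
$$(\mathbf s(1),\mathbf t(1))\in T_{\lceil\log_2(n+1)\rceil}(\pi_{\rm in},\pi_{\rm fin}),\tag{1}$$
where the two ports pair the initial and final states with the walls $y=\mathbf s(2)$ and $y=\mathbf t(2)$.

### 3.4 Computing the relations

A function on $[0,H]$ has *size* at most $m$ if there are at most $m$ breakpoints, including $0$ and $H$, between which it is affine or constantly $-\infty$. It need not be continuous. *Monotone* means nondecreasing or nonincreasing. We use three facts.

**(F1)** If $f:[0,H]\to[0,H]$ is monotone of size $m$ and $g$ has size $m'$, then $g\circ f$ has size at most $m+2m'$. Indeed, the preimage of each breakpoint of $g$ is an interval.

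**(F2)** Given $r$ functions of size $m$, one can cut $[0,H]$ at $O(r^3m)$ points so that, between the cuts, they have no breakpoints and their order is constant. Cut first at all breakpoints and then at all crossings.

**(F3)** Passing from $f$ to $a\mapsto\sup_{z\le a}f(z)$ at most doubles the size, since each piece gains at most one breakpoint.

Let $m_k$ be the largest size of $g_T$ and $g_{T^{-1}}$ over all $T=T_k(\pi,\pi')$. Thus $m_0=2$.

**Lemma 3.6.** *We have $m_{k+1}\le n^{O(1)}m_k$, with an exponent independent of $k$.*

*Proof.* A *band* of size $m$ is a relation
$$\{(a,b):a\in D,\ f(a)\le b\le h(a)\},$$
where $D$ is a compact interval, $f,h:[0,H]\to[0,H]$ are monotone of size at most $m$, $f\le h$ on $D$, and at least one of $f,h$ is continuous. Boundaries given only on $D$ are extended by constants. A band maps an interval $[a,a']\subseteq D$ onto
$$[\min(f(a),f(a')),\ \max(h(a),h(a'))].\tag{2}$$
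The image is connected because each fibre meets the image of $[a,a']$ under the continuous boundary.

*Every $k$-link, and its converse, is a union of $O(1)$ bands of size $O(m_k)$.* For a polygon, cut vertically through its vertices. For $T^=$ the claim is clear. If $T^\uparrow$ is nonempty, its domain is an interval $D=[a_0,H-\eta]$, and its boundaries are $a+\eta$ and $\min(H,a+g_T(a))$. Its converse has domain $[a_0+\eta,H]$ and boundaries
$$\min\{a\in D:a+g_T(a)\ge b\}\qquad\text{and}\qquad b-\eta.$$
The first of these is the generalised inverse of an increasing function. It has size $O(m_k)$, because its breakpoints come from the values and one-sided limits of that function at its breakpoints. The same argument covers $T^\downarrow$.

*Compositions have linear size.* Consider a composition of at most 23 such bands. Put $\mathcal F_0=\{\mathrm{id}\}$. If the $i$-th band has data $D,f,h$, let $\mathcal F_i$ consist of all $f\circ\varphi$ and $h\circ\varphi$, where $\varphi$ belongs to $\mathcal F_{i-1}$ or is constantly an endpoint of $D$. Altogether these are $O(1)$ monotone functions, each of size $O(m_k)$ by (F1).

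By (2), the image of a point $z$ under the first $i$ bands is empty or an interval whose endpoints are values at $z$ of members of $\mathcal F_i$. Emptiness and the choice of members depend only on the order of the values of all these functions and the endpoints of the domains. By (F2), $O(m_k)$ cuts divide $[0,H]$ into intervals on which the image is empty or has affine endpoints.

Finally, $T=T_{k+1}(\pi,\pi')$ is a union of $n^{O(1)}$ such compositions. By (F2), the function $z\mapsto\max\{z'-z:(z,z')\in T\}$ has size $n^{O(1)}m_k$. By (F3), so has $g_T$. For $g_{T^{-1}}$, use the converse links. ∎

*Proof of Proposition 3.2.* The $k$-th *table* contains $H$ and the lists $\mathcal E$. For each $T=T_k(\pi,\pi')$ it also contains $g_T$, $g_{T^{-1}}$ and the least $z$ with $(z,z)\in T$, if one exists. A function is stored as a sorted list of breakpoints, values and affine pieces.

The proof of Lemma 3.6 obtains each table from the previous one in a constant number of passes. A pass forms generalised inverses, compositions, common refinements, maxima of lists or running maxima, or it deletes superfluous breakpoints. The least diagonal point is found among the breakpoints of the composed relations and the crossings of their boundaries with the identity.

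In each pass, every output number arises from $O(1)$ input numbers by $O(1)$ arithmetic operations. It can therefore be named by $O(1)$ pointers. We enumerate and sort the candidate breakpoints, evaluate the function at each, and identify the piece between two consecutive candidates by testing their midpoint. Arithmetic and comparison on unreduced fractions take logarithmic space. So each table is computed in space logarithmic in the size of the previous one, and the lengths of numbers grow by a constant factor.

There are $O(\log n)$ tables. Their numbers thus have $n^{O(1)}$ bits, and by Lemma 3.6 each table has size $n^{O(\log n)}$. Each stage uses space $O(\log^2n)$. Composing the stages, with bits recomputed on demand, uses space $O(\log^3n)$. Condition (1) is read off the composed relations of the last stage. ∎

## 4 PSPACE-hardness in Dimension Two

We give the argument in full, following the idea of [6]. A *subset-sum game* consists of natural numbers $A_i,B_i,E_i,F_i$ for $1\le i\le n$ and a target $Z$. In round $i$, the universal player picks $A_i$ or $B_i$, and then the existential player picks $E_i$ or $F_i$. The existential player wins if the chosen numbers sum to $Z$. Deciding the winner is PSPACE-complete [7].

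Put $M=2^nZ+1$. Let $[a,U]_i$ denote the string consisting of the integer $(M-2^{n-i})a$, the nonterminal $U$, and the integer $-Ma$. Consider the acyclic grammar with start symbol $X_1$ and productions
$$
\begin{aligned}
X_i&\to[A_i,Y_i]_i\,[B_i,Y_i]_i,\\
Y_i&\to[E_i,X_{i+1}]_i\ \mid\ [F_i,X_{i+1}]_i,\\
X_{n+1}&\to(-MZ)(MZ).
\end{aligned}
$$
Its derivation trees are the existential strategies. The $2^n$ occurrences of $X_{n+1}$ are the plays of the strategy.

Start a counter at $2^nZ$ and fire all letters with fraction $1$. Each choice $a$ in round $i$ adds $Ma$ temporarily and costs $2^{n-i}a$ permanently. It belongs to $2^{n-i}$ plays, so the total cost is the sum of the outcomes of all plays.

If every outcome is $Z$, the total cost is $2^nZ$ and the counter stays nonnegative. Conversely, suppose it stays nonnegative. A play with outcome $\sigma$ gives $M(\sigma-Z)+2^nZ\ge0$, so $\sigma\ge Z$. The final value shows that the outcomes sum to at most $2^nZ$. Hence they all equal $Z$.

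All words of the grammar have the same easily computed length $\ell$. Replace each letter $a$ by $(a,1)$. Covering $(0,\ell)$ from $(2^nZ,0)$ forces every fraction to be $1$. It is therefore possible exactly when the existential player wins. This proves Theorem 1.1 for $d=2$.

## 5 NEXPTIME-hardness of Register Programs

An *instruction* is a map $g(r)=b-\kappa r$ with rational $b,\kappa>0$. For a word $w$ of instructions, $w(r)$ is the result of applying them to $r$ from left to right.

A *register program* is an acyclic grammar over instructions, together with a number $\ell$ in binary, such that

- all its words have length $\ell$, and
- every prefix of each of its words maps $\frac12$ into $(0,1)$.

It *accepts* if one of its words $w$ satisfies $w(\frac12)=\frac12$. We can increase $\ell$ at will by prepending copies of $r\mapsto1-r$.

**Theorem 5.1.** *Acceptance of register programs is NEXPTIME-hard, for a fixed finite set of instructions.*

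*Proof.* We reduce from the following NEXPTIME-complete problem [11, Chapter 20]. Given tiles $1,\dots,m$, horizontal and vertical compatibility relations, and $W\ge3$ in binary, is there a compatible tiling of the $W\times W$ square with tile $1$ in the lower left corner?

We first work with $\rho=2r-1$. This value starts at $0$, must stay in $(-1,1)$, and should end at $0$. The operations are the identity, multiplication and division by $2$ and by $3$, and addition of $\pm\frac14$.

**A base close to one.** Let $\theta=1/(100mW^2)$. In polynomial time, compute a rational $\xi$ with $|\xi-\log_23|\le\theta^2/8$. Continued fractions give positive integers $a,b$ with $b\le2/\theta$ and $|b\xi-a|\le\theta/2$, again in polynomial time [13, Chapter 6]. Then $q=2^a/3^b$ satisfies $0<|\ln q|\le\theta$. Since $3^{-b}\le|q-1|\le2\theta$, we have $3^b>m$.

Define the macros
$$
\begin{aligned}
\mathsf{Mul}&=(\div3)^b(\times2)^a,&\mathsf{Inc}&=(+\tfrac14)\,\mathsf{Mul}\,(-\tfrac14)\,\mathsf{Div},\\
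\mathsf{Div}&=(\div2)^a(\times3)^b,&\mathsf{Dec}&=(-\tfrac14)\,\mathsf{Mul}\,(+\tfrac14)\,\mathsf{Div}.
\end{aligned}
$$
The macros $\mathsf{Mul}$ and $\mathsf{Div}$ multiply and divide by $q$. The macros $\mathsf{Inc}$ and $\mathsf{Dec}$ add and subtract $\delta=(1-1/q)/4$, where $0<|\delta|\le\theta/2$. Hence
$$\mathsf{Add}(c,i)=\mathsf{Div}^i\,\mathsf{Inc}^c\,\mathsf{Mul}^i$$
adds $\delta cq^i$. For $c<0$ we use $\mathsf{Dec}^{|c|}$ in place of $\mathsf{Inc}^c$.

**Encoding a tiling.** Number the cells $0,\dots,W^2-1$ row by row from the lower left. A *label* of a cell is a tuple $(L,R,D,U)$, obtained as follows. Choose a tile $t$, with $t=1$ in cell $0$. Put $L=D=t$. Let $R$ be a possible right neighbour of $t$, and $U$ a possible upper neighbour. However, each side on the border of the square gets the value $0$ instead. A tiling exists exactly when labels can be chosen to agree along all shared sides.

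For each cell in turn, the program chooses a label and executes the block
$$\mathsf{Add}(-L,0)\ \mathsf{Add}(R,2)\ \mathsf{Add}(-D,1)\ \mathsf{Add}(U,2W+1)\ \mathsf{Div}^2.$$
We pad all blocks to a common length with identities. There are nine kinds of cell and at most $m^3$ labels for each. Repeated squaring thus gives an acyclic grammar of polynomial size.

The final value is $\delta q^{-2W^2}P(q)$, where
$$P(X)=\sum_j(R_{j-1}-L_j)X^{2j}+\sum_j(U_{j-W}-D_j)X^{2j+1}$$
and entries with out-of-range indices are $0$. The labels agree exactly when $P=0$. If $P\ne0$ and $P(q)=0$, then $3^b$ divides the leading coefficient of $P$. This is impossible, since that coefficient has absolute value at most $m$. So the final value is $0$ exactly when the labels agree.

**Staying in range.** Between macros, $\rho$ is a sum of at most $4mW^2$ terms $\pm\delta q^i$ with $|i|\le3W^2$. Here $q^i\le2$, so $|\rho|\le4mW^2\theta=1/25$. The macros $\mathsf{Mul}$ and $\mathsf{Div}$ divide first, so inside them $|\rho|$ is largest at the start or the end. It follows that $|\rho|<1$ throughout, including inside $\mathsf{Inc}$ and $\mathsf{Dec}$.

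In terms of $r$, each operation is an increasing affine map $f$ with $f(1)>0$. Replace it by the two instructions $r\mapsto1-r$ and $r\mapsto f(1-r)$. The first preserves $(0,1)$, so the result is a register program. ∎

## 6 From Register Programs to Three Counters

We call the counters $x,y,z$ and write $S=x+y+z$. The register value $r$ is represented by $S\cdot(r,1-r,0)$. There are two tasks: to enforce the zero tests needed for an update, and to keep the target short.

For a rational vector $u$, let $\langle u\rangle$ be the word consisting of $K$ copies of the least positive integer multiple of $u$ that is integral. Firing $\langle u\rangle$ adds $\beta u$ for some *amount* $\beta>0$. Every amount $\beta\le K$ with a nonnegative result is possible. In each reduction, $K$ is an exponential upper bound on the amounts of the intended run.

### 6.1 Rounds

A *round* is a triple $u_1,u_2,u_3$ of vectors with coordinate sum $0$ and $u_i(i)=-1$. For an instruction $g(r)=b-\kappa r$, put $p=\kappa/b$. We use the following rounds.

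| | $u_1$ | $u_2$ | $u_3$ |
|---|---|---|---|
| round for $g$ | $(-1,\,1-p,\,p)$ | $(b,\,-1,\,1-b)$ | $(0,1,-1)$ |
| reset round | $(-1,1,0)$ | $(0,-1,1)$ | $(\frac12,\frac12,-1)$ |

A round is executed as $\langle u_1\rangle\langle u_2\rangle\langle u_3\rangle$. Its $i$-th step is meant to empty the $i$-th counter. If $(x_i,y_i,z_i)$ is the vector after step $i$, the *error* of the execution is
$$e=x_1+y_2+z_3\ge0.$$

To *scale* a round by $\gamma>0$, multiply the entries $u_2(1)$, $u_3(1)$ and $u_3(2)$ by $\gamma$. These are the entries that refill a counter after its turn. For amounts $\beta_1,\beta_2,\beta_3$, define, using the unscaled entries,
$$\Delta=\beta_2u_2(1)+\beta_3\bigl(u_3(1)+u_3(2)\bigr).$$

**Lemma 6.1.** *If a round scaled by $\gamma$ leads from sum $S$ to sum $S'$ with error $e$, then*
$$\Delta=S-e\qquad\text{and}\qquad S'=\gamma S+(1-\gamma)e.$$

*Proof.* The unscaled vectors have sum zero, so $S'=S+(\gamma-1)\Delta$. Also $x_3+y_3=x_1+y_2+\gamma\Delta$, so $S'=e+\gamma\Delta$. Comparing the two equations gives the claims. ∎

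An unscaled round can also *pay into* a further counter $c$. For this we give its three vectors the $c$-entries $0$, $u_2(1)$ and $u_3(1)+u_3(2)$, which are nonnegative. Then $c$ gains $\Delta=S-e$.

For a word $w$ of $\ell$ instructions, let $\widehat w$ be the reset round followed by the rounds for the instructions of $w$. It has $N=\ell+1$ rounds.

**Lemma 6.2 (Simulation).** *Suppose every prefix of $w$ maps $\frac12$ into $(0,1)$. Execute $\widehat w$, scaled by $\gamma$, from a vector with sum $S$.*

1. *An error-free run ends in $\gamma^NS\cdot\bigl(w(\frac12),1-w(\frac12),0\bigr)$.*
2. *If initially $x>0$, there is an error-free run with amounts at most $\max(1,\gamma^N)S$.*
3. *The final sum is at most $\gamma^NS$ if $\gamma>1$, and at least $\gamma^NS$ if $\gamma<1$. If $\gamma=1$ and the rounds pay into $c$, then $c$ gains at most $NS$. In each case, equality holds exactly for error-free runs.*

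*Proof.* An error-free reset round from $(x,y,z)$ uses the amounts $x$, $x+y$ and $S$. It ends in $\gamma S(\frac12,\frac12,0)$.

Up to the common factor given by its initial sum, an error-free round for $g$ is
$$(r,1-r,0)\to(0,1-pr,pr)\to(\gamma g(r),0,1-g(r))\to\gamma\,(g(r),1-g(r),0).$$
Its amounts are $r$, $1-pr=g(r)/b$ and $1-g(r)$. If $r$ and $g(r)$ lie in $(0,1)$, so do these amounts, and all the vectors are nonnegative. This proves (1) and (2). Part (3) follows from Lemma 6.1. ∎

**Example.** For $g(r)=(1-r)/2$ and $\gamma=2$, the vectors are $(-1,0,1)$, $(1,-1,\frac12)$ and $(0,2,-1)$. The error-free run from $(2,2,0)$ visits $(0,2,2)$, $(2,0,3)$ and $(2,6,0)$. The sum doubles, and the register changes from $\frac12$ to $\frac14$.

### 6.2 The loading gadget

For integers $M\ge2$ and $N\ge1$, put $\lambda=1-1/M$ and
$$\mathsf{Load}(M,N)=\bigl((1,0,0)\ \langle-1,\lambda,1\rangle\ \langle1,-1,0\rangle\bigr)^N\,(1,0,0).$$
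Here $(1,0,0)$ is a single letter, so it adds at most $1$.

**Lemma 6.3 (Loading).** *Every run on $\mathsf{Load}(M,N)$ from $\mathbf 0$ ends with*
$$S\le1+NM-(M-1)^2(1-\lambda^N).$$
*Some run with amounts at most $N$ attains equality and ends with $x>0$.*

*Proof.* Let $B_j$ be the total amount of the first $j$ occurrences of $\langle-1,\lambda,1\rangle$. Just before the $j$-th occurrence, we have $x\le x+y\le j-(1-\lambda)B_{j-1}$. Its amount is at most $x$, so
$$B_j\le j+\lambda B_{j-1}.$$
By induction, $B_j\le jM-M(M-1)(1-\lambda^j)$. The final sum is at most $N+1+\lambda B_N$, which gives the bound.

For equality, fire each $(1,0,0)$ with fraction $1$, and let the other two steps empty $x$ and $y$, respectively. ∎

The point of this gadget is that $\lambda^N$ appears with a positive sign, and that the remaining terms can be made to cancel.

### 6.3 Completing the reduction

*Proof of Theorem 1.1 for $d\ge3$.* Take a register program with words of length $\ell$. Put
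$$N=\ell+1,\qquad M=N+2,\qquad\gamma=\frac1\lambda=\frac{N+2}{N+1}.$$
Since $1+N(N+2)=(N+1)^2$, the bound in Lemma 6.3 equals $(N+1)^2\gamma^{-N}$.

Our grammar generates $\mathsf{Load}(M,N)$ followed by $\widehat w$ scaled by $\gamma$, for any word $w$ of the program. We take $K=(N+1)^2$. The grammar is acyclic and has polynomial size. The source and target are
$$\mathbf s=\mathbf 0,\qquad\mathbf t=(N+1)^2\cdot(\tfrac12,\tfrac12,0).$$

If $w(\frac12)=\frac12$, then optimal loading followed by an error-free simulation reaches $\mathbf t$.

Conversely, by Lemmas 6.2 and 6.3, every run ends with sum at most $(N+1)^2$. A run that covers $\mathbf t$ therefore ends exactly in $\mathbf t$, and its simulation is error-free. Lemma 6.2(1) gives $w(\frac12)=\frac12$.

By Theorem 5.1, coverability is NEXPTIME-hard in dimension three, and hence so is reachability. ∎

## 7 Unary Encodings

We now prove Theorem 1.2. The instruction set is fixed, and exponents such as $K$ are handled by the grammar. We therefore only have to avoid the large numbers in $\gamma$, $\lambda$ and $\mathbf t$.

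For $k\ge1$, let $h_k$ consist of $k-1$ repetitions of the instructions $r\mapsto1-r$ and $r\mapsto(1-r)/2$. Each pair halves $r$, so $h_k(\frac12)=2^{-k}$. The word $\widehat{h_k}$ has $m=2k-1$ rounds.

### 7.1 Coverability with five counters

Pad the program so that $N+1=2^k$, where $N=\ell+1$ and $k$ is polynomial. Use the counters $(x,y,z,c,c')$ and the following phases.

1. Execute $\widehat{h_k}$, paying into $c'$.
2. Execute $\langle0,-1,0,0,1\rangle\,\langle-1,0,1,0,1\rangle\,\langle1,0,-1,0,0\rangle$.
3. Execute $\widehat w$, paying into $c$, for a word $w$ of the program.
4. Execute $\langle-1,-1,0,2,0\rangle$.

The source is $(1,0,0,0,0)$ and the target is $(0,0,0,1,2k)$.

The counter $c'$ gains at most $2k-1$ in phase 1, and at most $x+y\le1$ in phase 2. So in a covering run, phase 1 is error-free and ends with $(x,y,z)=(2^{-k},1-2^{-k},0)$. Moreover, phase 2 discards all of $y$, leaving $S=2^{-k}$.

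Then $c$ gains at most $N2^{-k}$ in phase 3, and at most $2\min(x,y)\le2^{-k}$ in phase 4. To reach $c=1$, phase 3 must be error-free and end with $x=y$. Hence $w(\frac12)=\frac12$.

Conversely, let $w(\frac12)=\frac12$. Execute all rounds without error and all other steps with the largest possible amount. This run reaches the target, which proves the coverability part of Theorem 1.2.

The letters and the source of this reduction come from a fixed finite set. The only unbounded number is the unary target entry $2k$. It cannot be fixed as well. For a fixed alphabet, source and target, the words that admit a run form a regular language [2], so the problem would be in P.

### 7.2 Reachability with four counters

Here we need a gadget that weakly divides the sum by $2^k$. The counters are $(x,y,z,c)$.

**Lemma 7.1.** *Execute $\widehat{h_k}$, paying into $c$, followed by $\langle-1,0,1,1\rangle$. This preserves $S$, and $c$ gains at most $(m+2^{-k})S$. If initially $x>0$, some run attains equality and ends with $x=0$ and $y,z>0$.*

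*Proof.* Let $E$ be the total error of the $m$ rounds. By Lemma 6.1, they pay $mS-E$. The last step pays at most $x$. So it suffices to show that $x\le2^{-k}S+E$ after the rounds.

On $(x,y,z)$, every vector $u$ of these rounds has the entry $-1$ at the counter $i$ to be emptied. Its other entries are nonnegative and sum to $1$. The error-free step $\Pi:\mathbf v\mapsto\mathbf v+\mathbf v(i)u$ is thus a stochastic linear map and does not increase $\ell_1$-distances. An actual step that leaves $e'$ in counter $i$ produces $\Pi\mathbf v-e'u$, and $\|u\|_1=2$.

Hence the result of the rounds is within $\ell_1$-distance $2E$ of $S(2^{-k},1-2^{-k},0)$. Both vectors have sum $S$, so their first coordinates differ by at most $E$.

For equality, execute the rounds without error and then empty $x$. ∎

Pad the program so that $N=2^k+k$ for a polynomial $k$. Use the following phases, with $K=2^{k+1}+1$.

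1. Execute $\mathsf{Load}(2,2^k)$ on $x,y,z$.
2. Execute the gadget of Lemma 7.1.
3. Execute $\langle0,-1,0,-m\rangle\,\langle0,0,-1,-m\rangle$.
4. Fire the single letter $(1,0,0,m+1)$.
5. Execute $\widehat w$ scaled by $\frac12$, for a word $w$ of the program. The $c$-entry of each vector is $m$ times the sum of its other entries.
6. Execute $\langle-1,-1,0,-2(m+1)\rangle$.

The source is $\mathbf 0$ and the target is $(0,0,0,3)$. All entries of letters are $O(k)$, so they can be written in unary.

Consider a run that reaches the target, and follow the quantity $\Phi=c-mS$. By Lemma 6.3, phase 1 ends with $S\le2^{k+1}+2^{-2^k}$. By Lemma 7.1, phase 2 ends with
$$\Phi\le2^{-k}\bigl(2^{k+1}+2^{-2^k}\bigr)=2+2^{-N}.$$
Phases 3 and 5 preserve $\Phi$. If phase 4 uses the fraction $\alpha$, it adds $\alpha$ to $\Phi$ and leaves $S\ge\alpha$. By Lemma 6.2(3), phase 5 ends with a sum $S'\ge2^{-N}\alpha$. Phase 6 must remove this entire sum, which lowers $\Phi$ by $S'$. Therefore
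$$3\ \le\ 2+2^{-N}+\alpha-S'\ \le\ 2+2^{-N}+\alpha(1-2^{-N})\ \le\ 3.$$
Equality holds throughout. So phase 5 starts with sum $1$ and is error-free. Since phase 6 empties both $x$ and $y$, they are equal after phase 5. Hence $w(\frac12)=\frac12$.

Conversely, let $w(\frac12)=\frac12$. Attain equality in phases 1 and 2, empty $y$ and $z$ in phase 3, and take $\alpha=1$. Execute phase 5 without error, and empty $x$ and $y$ in phase 6. The counter $c$ does not decrease in the first two phases. Afterwards $c\ge\Phi\ge2$. So this is a run, and it ends in $(0,0,0,3)$. This completes the proof of Theorem 1.2. ∎

## 8 Conclusion

With binary numbers, reachability and coverability in continuous pushdown VASS are in P for one counter, PSPACE-complete for two, and NEXPTIME-complete for three or more. With unary numbers, NEXPTIME-hardness holds from four counters for reachability and from five for coverability.

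The exact unary complexity remains open in dimensions two and three, and for coverability in dimension four. Our PSPACE bound covers the first of these cases. Our three-counter reduction needs a scaling factor exponentially close to $1$, and we do not know how to obtain one from unary updates.
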